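\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\N}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\title{The optimal classical zero-free region for the Riemann $\zeta$ function,\\
and a criterion for the half-plane $\Re s>5/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the Riemann $\zeta$ function has no zeros in the region
$$
\Re s>1-\frac1{R_0\log|\Im s|}\qquad(|\Im s|\ge2),\qquad R_0=0.75510\ldots,
$$
and that this constant is the best possible. This is a short deduction from
the recent zero-free half-plane $\Re s>7/8$. We then prove a reciprocity
formula for the reciprocals of cubic Hecke $L$-functions. It shows that $\zeta$
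has no zeros in $\Re s>5/6+\Delta/2$, where $\Delta$ is the defect in the
density hypothesis for cubic characters. In particular, that hypothesis
implies the half-plane $\Re s>5/6$.
\end{abstract}

\section{History and results.}

We write $\varrho=\beta+i\gamma$ for the non-trivial zeros of $\zeta$, and
$\gamma_1=14.134725\ldots$ for the least positive ordinate. The Riemann
hypothesis predicts that $\beta=1/2$. Platt and Trudgian \cite{PT} have proved
that
\begin{equation}\label{PT}
\beta=1/2\quad\text{whenever}\quad|\gamma|\le T_0=3\cdot10^{12}.
\end{equation}

In 1899 de la Vall\'ee Poussin obtained a zero-free region of the shape
\begin{equation}\label{classical}
\Re s>1-\frac1{R_0\log|\Im s|},\qquad|\Im s|\ge2.
\end{equation}
Rosser and Schoenfeld, using an idea of Stechkin, reached $R_0=9.646$, and
Ford \cite{Fo} reached $8.463$. Kadiri \cite{Ka} combined Stechkin's idea with
Heath-Brown's smoothing and obtained $5.70176$ ($5.69693$ in the published
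version). Refinements of her method gave $5.574$ \cite{MT} and $5.559$
\cite{MTY}. In March 2026 Bellotti, Trudgian and Yang \cite{BTY} obtained
$4.896$, or $4.8594$ with an input from Yang's thesis. For the
Vinogradov--Korobov region
\begin{equation}\label{VK}
\Re s>1-\frac1{R_1(\log|\Im s|)^{2/3}(\log\log|\Im s|)^{1/3}},\qquad|\Im s|\ge3,
\end{equation}
the best value recorded in \cite{BTY} is $R_1=51.34$.

A preprint of OpenAI of September 2026 changed the subject. Put
$K=\mathbb Q(\sqrt{-3})$. Theorem 1.1 of \cite{O1} states that
\begin{equation}\label{QRH}
\begin{gathered}
\text{no Dirichlet $L$-function, and no finite-order Hecke $L$-function}\\
\text{of $K$, has a zero in the half-plane $\Re s>7/8$.}
\end{gathered}
\end{equation}
The exponent has since been lowered slightly; see Liu \cite{L1,L2}, Xu and
Sang \cite{XS}, and Chang and Wang \cite{CW}.

Our first result settles the problem of the constants $R_0$ and $R_1$.

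\begin{thm}\label{T1}
The function $\zeta$ has no zeros in the regions \eqref{classical} and
\eqref{VK} with
$$
R_0=\frac2{\log\gamma_1}=0.75510\ldots,\qquad
R_1=\frac2{(\log\gamma_1)^{2/3}(\log\log\gamma_1)^{1/3}}=1.0539\ldots.
$$
In both cases the only zeros on the boundary are $\frac12\pm i\gamma_1$.
Neither constant can be decreased.
\end{thm}

We have not seen this statement recorded, but all of its depth lies in
\eqref{PT} and \eqref{QRH}, and it excludes no point that these two results do
not already exclude. It shows that further progress has to come from the
half-plane. This is the object of our second result, whose proof takes up most
of the paper.

For $u\ne0$ in the ring of integers $\OO$ of $K$, let $\psi_u$ be the cubic
character $n\mapsto\overline{(u/n)_3}$. For a Hecke character $\xi$ of $K$, of
any infinity type, let $N_\xi(\sigma,U,T)$ be the number of cube-free $u$ of
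norm at most $U$ such that $L(s,\xi\psi_u)$ has a zero with $\Re s\ge\sigma$
and $|\Im s|\le T$. We call $\Delta\ge0$ \emph{admissible} if, for every $\xi$
and every $\eps>0$, there is an $A$ such that
\begin{equation}\label{DH}
N_\xi(\sigma,U,T)\ll_{\xi,\eps}U^{2(1-\sigma)+\Delta+\eps}\,T^A
\qquad(\tfrac12\le\sigma\le1,\ \ U,T\ge2).
\end{equation}
The value $\Delta=1$ is trivially admissible. The density hypothesis for cubic
characters, in the conductor aspect, is the assertion that $\Delta=0$ is
admissible.

\begin{thm}\label{T2}
If $\Delta$ is admissible, then $\zeta$ has no zeros in the half-plane
$$
\Re s>\frac56+\frac\Delta2 .
$$
The same holds for all Dirichlet $L$-functions and all finite-order Hecke
$L$-functions of $K$.
\end{thm}

Thus a single zero of $\zeta$ with $\beta>5/6$ would force the density
hypothesis for cubic characters to fail by an exponent of at least
$2\beta-5/3$. Any admissible $\Delta<1/12$ would improve on \eqref{QRH}. We
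have not been able to prove that such a $\Delta$ is admissible, so we do not
claim a new unconditional half-plane.

\medskip
The proof of Theorem \ref{T2} rests on three points.
\begin{enumerate}
\item We sum $1/L(s,\eta\psi_u)$ over all $u$. Every cube $u$ contributes a
copy of $1/L(s,\eta)$.
\item Poisson summation in $u$ turns the M\"obius function into sextic Gauss
sums. We apply the functional equation of Kubota's Dirichlet series, and then
Poisson summation again. This returns a sum of the original kind, but twisted
by $(u/|u|)^4$, so that the contributions of the cubes now cancel one another.
\item On both sides, the terms in which $u$ is not a cube are bounded by
\eqref{DH}.
\end{enumerate}
The first point, the passage from the M\"obius function to Gauss sums, and the
final continuation argument come from \cite{O1,O2}. Those papers use sextic
characters and the cubic theta function, and bound the dual sum by the large
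sieve. Ji \cite{Ji} has used quartic Gauss sums, Kubota series and zero-density
estimates to obtain the half-plane $\Re s>599/600$. Composing functional
equations in this way is standard for multiple Dirichlet series; see
\cite{FHL,BB,SW}. What we add is the reciprocity formula for the cubic family,
in which no large sieve is needed, and the exponent $5/6$ that results from it.

Section 2 fixes the notation, states the intermediate results and deduces the
theorems. Sections 3 and 4 contain the details.

\section{Structure of the proof.}

\subsection{The series.}

We write $\N$ for the norm, $\alpha(x)=x/|x|$ and
$e(x)=\exp(2\pi i\operatorname{Tr}(x/\sqrt{-3}))$. We fix a finite-order Hecke
character $\eta$, and a positive integer $f$ which is a cube and is divisible
by the conductor of $\eta$ and by a large power of $6$. Let $\NN$ be the set of
$n\equiv1\pmod3$ in $\OO$ that are prime to $f$. We identify $\NN$ with the set
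of ideals prime to $f$. All $L$-functions are formed with these ideals, which
does not affect their zeros in $\Re s>0$. The letters $p$ and $\ell$ denote
primes of $\NN$, and $q=\N p$. Implied constants may depend on $\eta$, $f$ and
the small parameters, but never on $\ell$, $u$ or $U$.

For $n\in\NN$ let $\chi_n=(\cdot/n)_6$, so that
$\psi_u(n)=\overline{\chi_n}(u)^2$. Put
\begin{gather*}
g(m,n)=\sum_{x\bmod n}\chi_n(x)e(mx/n),\qquad
h(u,n)=\frac1{\N n}\sum_{k\bmod n}g(k^4,n)e(ku/n),\\
b(u,n)=\overline{\alpha(n)G(n)}\,h(u,n),
\end{gather*}
where $G$ is the periodic function of modulus one in \eqref{gauss} below. We
shall see that $b(u,\cdot)$ is multiplicative and that $b(u,p)=-\psi_u(p)$.
Let $c_m(u)=\sum_{x\bmod m,\,(x,m)=1}e(xu/m)$ be the Ramanujan sum.

Given a Hecke character $\xi$ and a prime $\ell$, we define
$$
E_p(u,s)=\sum_{j\ge0}\frac{b(u,p^j)\xi(p)^j}{q^{js}},\qquad
E^*_\ell(u,s)=\overline{\psi_u}(\ell)
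+\omega_\ell\,\xi(\ell)\frac{c_{\ell^2}(u)}{\N\ell^{1+s}},
$$
where $\omega_\ell$ is the number of modulus one given by Lemma \ref{Lell}.
The \emph{series with data} $(\varphi,a,\xi)$, where $\varphi$ is a periodic
function on $\OO$ and $a$ is an integer, is
\begin{equation}\label{P}
P(s,z)=\sum_{u\ne0}\frac{\varphi(u)\alpha(u)^a}{\N u^{z}}\,
E^*_\ell(u,s)\prod_{p\ne\ell}E_p(u,s).
\end{equation}
We write $P_0$ for the series with data $(c_f,0,\eta)$. The prime $\ell$ will
serve to separate the cubes from the other small values of $u$.

We always write $\sigma=\Re s$ and $x=\Re z$. For $0<\eps<1/100$ let
$$
\Omega_\eps=\big\{(s,z):\ \sigma\ge\tfrac12,\ \ x\ge\eps+\max(0,2-2\sigma)\big\}.
$$
We write $X\preccurlyeq Y$ if $X\ll Y(1+|s|+|z|)^A$ when $\sigma$ and $x$ lie
in a bounded set, with $A$ depending on that set.

\subsection{A reciprocity formula.}

The affine map
$$
(s,z)\longmapsto(s^*,z^*)=(3s+2z-2,\ 4-4s-3z)
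$$
is an involution, and it preserves $2s+z$. Put $\Phi(s,z)=\exp(s^2+z^2)$.
Double integrals are taken over $\sigma=x=2$, with the measure
$(2\pi)^{-2}\,d\Im s\,d\Im z$.

\begin{prop}\label{Prec}
There is an entire function $\Lambda(s)=L(6s-2,\lambda)$, where $\lambda$ is a
Hecke character independent of $\ell$, such that for all $U>0$
$$
\iint U^{2s+z}\Phi(s,z)\Lambda(s+z-\tfrac12)P_0(s,z)
=\sum_{j=1}^J\iint U^{2s+z}\Phi(s^*,z^*)C_j(s,z)P_j(s,z).
$$
Here $J\ll1$, and $P_j$ is a series with data $(\varphi_j,4,\xi_j)$. The
$\varphi_j$ are bounded and periodic modulo a fixed power of $f$, and the
$\xi_j$ lie in a fixed finite set. The functions $C_j$ are holomorphic on
$\Omega_\eps$, where $C_j\preccurlyeq\N\ell^{\,4\sigma+4x-4}$.
\end{prop}

\subsection{The contribution of the cubes.}

We now collect the terms of \eqref{P} that differ by a cube.

\begin{prop}\label{Prow}
Let $P$ be one of $P_0,\dots,P_J$. For $\sigma>1$ and $x>1$,
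$$
P(s,z)=\sum_{u\ \mathrm{cube\text{-}free}}\frac{B_u(s,z)}{\N u^z\,L(s,\xi\psi_u)}.
$$
The functions $B_u$ are holomorphic on $\Omega_\eps$, except that for $P=P_0$
they may have a simple pole at $z=1/3$. For every $\eps'>0$ we have
$B_u\preccurlyeq\N u^{\eps'}\N\ell^{1/2}$ on the part of $\Omega_\eps$ where
$|z-1/3|\ge\eps$.

For $P=P_0$, $\sigma\ge5/6+\eps/2$ and $\N\ell$ large, the residue at $z=1/3$
is $H_u(s)r_{u,\ell}(s)$. Both factors are holomorphic,
$H_u(s)\ll\N u^{\eps'}$ does not depend on $\ell$, and
$$
r_{u,\ell}(s)=\overline{\psi_u}(\ell)+O(\N\ell^{-5/6})\quad(\ell\nmid u),
\qquad r_{u,\ell}(s)\ll\N\ell^{1/6}\quad(\ell\mid u).
$$
Finally $H_{-1}=H_1$, and $H_1$ has no zeros in this half-plane if $f$ is
divisible by all primes up to a bound depending only on $\eps$.
\end{prop}

Let $\Theta$ be the supremum of the real parts of the zeros of all
finite-order Hecke $L$-functions of $K$. The residues for $u=\pm1$ lead to the
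function
$$
M(U)=\frac1{2\pi i}\int_{(2)}U^{2s}\,
\frac{\Phi(s,\frac13)\Lambda(s-\frac16)H_1(s)}{L(s,\eta)}\,ds .
$$
Estimating all the other terms of the reciprocity formula gives the following.

\begin{prop}\label{Pest}
Let $\Delta$ be admissible and put $\theta=5/6+\Delta/2$. Suppose that
$L(s,\eta)$ has a zero with real part greater than $5/6+2\eps$. Then, with an
absolute constant $C_0$,
$$
M(U)\ll U^{2\theta+C_0\eps}+U^{2\Theta-\eps/9}\qquad(U\ge1).
$$
\end{prop}

\subsection{The zero-free regions.}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $w(t)$ be $\log t$ or $(\log t)^{2/3}(\log\log t)^{1/3}$. Both functions
increase for $t\ge3$. We must show that every non-real zero satisfies
\begin{equation}\label{goal}
(1-\beta)\,w(|\gamma|)\ge\tfrac12w(\gamma_1),
\end{equation}
with equality exactly when $|\gamma|=\gamma_1$. For $|\gamma|\le T_0$ this
follows from \eqref{PT}. For $|\gamma|>T_0$, the left side is at least
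$w(T_0)/8$ by \eqref{QRH}. In the two cases $w(T_0)/8$ exceeds $3.5$ and $1.7$,
whereas $w(\gamma_1)/2$ is less than $1.33$ and $0.95$ respectively. This
proves \eqref{goal}. With any smaller constant, the region would contain
$\frac12+i\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\Theta>\theta$. Choose $\eps$ so small that
$$
2\theta+C_0\eps<2\Theta-\eps/9\qquad\text{and}\qquad\Theta-\eps/18>5/6+2\eps.
$$
Next choose $\eta$ such that $L(s,\eta)$ has a zero $\varrho$ with
$\Re\varrho>\Theta-\eps/18$. Then choose $f$ so that $H_1$ has no zeros.

Proposition \ref{Pest} gives $M(U)\ll U^{2\Theta-\eps/9}$ for $U\ge1$. Moving
the contour to the right gives $M(U)\ll_BU^B$ for $U\le1$ and every $B$. Hence
$2\int_0^\infty M(U)U^{-2s-1}dU$ is holomorphic for $\sigma>\Theta-\eps/18$.
By Mellin inversion it equals
$$
\Phi(s,\tfrac13)\,L(6s-3,\lambda)\,H_1(s)\big/L(s,\eta).
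$$
The numerator does not vanish at $\varrho$, because $\Re(6\varrho-3)>1$. So
this function has a pole at $\varrho$, which is a contradiction. Therefore
$\Theta\le\theta$.

For a Dirichlet character $\chi$, the Hecke $L$-function of $\chi\circ\N$ is
$L(s,\chi)L(s,\chi\chi_{-3})$, up to finitely many Euler factors. A zero of
$L(s,\chi)$ with $0<\Re s<1$ is thus a zero of a finite-order Hecke
$L$-function of $K$.
\end{proof}

\section{Preliminaries.}

\subsection{Gauss sums.}

Put $\tau_j(p)=q^{-1/2}\sum_{y\bmod p}\chi_p(y)^je(y/p)$. We use sextic
reciprocity and the classical evaluation of Jacobi sums in the following form
(see \cite[Lemmas 4.2--4.4]{O1} and \cite[\S2.3]{O2}). There are a
bimultiplicative function $R$ with values $\pm1$ and a function $G$ of modulus
one, both periodic modulo a fixed power of $6$, such that
\begin{equation}\label{gauss}
\begin{gathered}
\chi_n(m)=R(m,n)\chi_m(n)\quad\text{if }(m,n)=1,\\
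G(mn)=G(m)G(n)R(m,n),\qquad \tau_1(p)\tau_2(p)=-\alpha(p)G(p).
\end{gathered}
\end{equation}

\begin{lem}\label{Lb}
The function $b(u,\cdot)$ is multiplicative, and $b(tu,n)=\psi_t(n)b(u,n)$ for
$(t,n)=1$. Moreover $b(u,p)=-\psi_u(p)$, $b(u,p^j)=0$ for $j=2,3,4$, and
\begin{equation}\label{bbound}
|b(u,p^j)|\le q^{\min(v_p(u),\,3j/4)}\qquad(j\ge5).
\end{equation}
\end{lem}

\begin{proof}
For $(t,n)=1$ we have $g(t^4m,n)=\chi_n(t)^2g(m,n)$. Replacing $k$ by
$kt^{-1}$ therefore gives $h(tu,n)=\psi_t(n)h(u,n)$. For coprime $n_1,n_2$,
\begin{equation}\label{twisted}
g(m,n_1n_2)=\chi_{n_1}(n_2)\chi_{n_2}(n_1)g(m,n_1)g(m,n_2).
\end{equation}
The Chinese remainder theorem in $k$ produces the square of the same cross
factor. Hence
$$
h(u,n_1n_2)=\big(\chi_{n_1}(n_2)\chi_{n_2}(n_1)\big)^3h(u,n_1)h(u,n_2)
=R(n_1,n_2)h(u,n_1)h(u,n_2),
$$
and $b(u,\cdot)$ is multiplicative by \eqref{gauss}. Since
$g(k^4,p)=q^{1/2}\tau_1(p)\chi_p(k)^2$, we have
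$h(u,p)=\tau_1(p)\tau_2(p)\psi_u(p)$. This gives the value of $b(u,p)$.

Let $j\ge2$. The sum $g(m,p^j)$ vanishes unless $v_p(m)=j-1$, or $6\mid j$ and
$v_p(m)\ge j$. For $m=k^4$ this leaves two cases, neither of which includes
$j=2,3,4$.

\emph{Case $j=4i+1$.} Then $k=p^ik'$ with $p\nmid k'$, and $g(k^4,p^j)$ is
$q^{j-1/2}\chi_p(k')^{2j}$ times a constant of modulus one. So
$$
|h(u,p^j)|=q^{-1/2}\Big|\sum_{k'\bmod p^{3i+1},\ p\nmid k'}
\chi_p(k')^{2j}e(k'u/p^{3i+1})\Big|.
$$
This is $0$ if $v_p(u)<3i$, at most $q^{3i}$ if $v_p(u)=3i$, and at most
$q^{3i+1/2}$ in every case.

\emph{Case $6\mid j$.} Then $g(k^4,p^j)$ is $q^j(1-1/q)$ if
$p^{\lceil j/4\rceil}\mid k$, and $0$ otherwise. So $|h(u,p^j)|$ is at most
$q^{\lfloor3j/4\rfloor}$, and vanishes unless $v_p(u)\ge\lfloor3j/4\rfloor$.

In both cases \eqref{bbound} follows.
\end{proof}

The prime $\ell$ enters through the sums
$$
h_\ell(u,n)=\frac1{\N\ell^{1/2}\,\N n}\sum_{k\bmod\ell n}
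\overline{\chi_\ell}(k)^2g(k^4,n)\,e\Big(\frac{ku}{\ell n}\Big).
$$
They are unchanged when $u$ is multiplied by a cube prime to $\ell n$.

\begin{lem}\label{Lell}
There is a number $\omega_\ell$ of modulus one such that, for $\sigma$ large,
$$
\sum_{n\in\NN}\frac{\overline{\alpha(n)G(n)}\,\xi(n)h_\ell(u,n)}{\N n^s}
=\tau_{-2}(\ell)\,E^*_\ell(u,s)\prod_{p\ne\ell}E_p(u,s).
$$
\end{lem}

\begin{proof}
Write $n=\ell^jm$ with $\ell\nmid m$, and put
$y=\chi_m(\ell)^2=\chi_\ell(m)^2$, a cube root of unity. Formula
\eqref{twisted} contributes the cross factor $R(\ell^j,m)y^j$. When the sum
over $k$ is split, the part modulo $m$ contributes $y^{j+1}$ and the part
modulo $\ell^{j+1}$ contributes $y^{j-1}$. Hence
$$
h_\ell(u,\ell^jm)=R(\ell^j,m)h_\ell(u,\ell^j)h(u,m).
$$
Only $k$ prime to $\ell$ occur in $h_\ell(u,\ell^j)$. So this sum vanishes for
$j\ge2$, while
$$
h_\ell(u,1)=\tau_{-2}(\ell)\overline{\psi_u}(\ell),\qquad
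h_\ell(u,\ell)=\tau_1(\ell)c_{\ell^2}(u)/\N\ell .
$$
The lemma follows with
$\omega_\ell=\tau_1(\ell)\overline{\tau_{-2}(\ell)\alpha(\ell)G(\ell)}$.
\end{proof}

\subsection{Two functional equations.}

The first is Hecke's, and is equivalent to Poisson summation. Let $F$ be
periodic modulo $c$, and put
$\widehat F(u)=\N c^{-1/2}\sum_{k\bmod c}F(k)e(ku/c)$. The series on the left
below converges for $\Re w>1$. It continues to an entire function if $a\ne0$
or $\widehat F(0)=0$, and otherwise has one simple pole, at $w=1$. For
$\Re w<0$,
\begin{equation}\label{hecke}
\sum_{k\ne0}\frac{F(k)\alpha(k)^a}{\N k^w}
=X_a(w)\,\alpha(c)^a\,\N c^{1/2-w}
\sum_{u\ne0}\frac{\widehat F(u)\alpha(u)^{-a}}{\N u^{1-w}},
\end{equation}
where, up to a constant of modulus one,
$$
X_a(w)=\Big(\frac{2\pi}{\sqrt3}\Big)^{2w-1}
\frac{\Gamma(1-w+|a|/2)}{\Gamma(w+|a|/2)}.
$$
When the series is entire, the Phragm\'en--Lindel\"of principle bounds it in
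each vertical strip by $\max|F|$ times a fixed power of $\N c\,(2+|w|)$.

The second is Kubota's functional equation for the Fourier coefficients of
Eisenstein series on the six-fold cover of $\mathrm{GL}_2$. We quote it from
\cite[\S II.3]{KP}; see also \cite{BB}. Let $\xi=\alpha^{\pm1}\nu$, where $\nu$
is a ray class character modulo a power of $f$. For $(m,f)=1$ put
$$
D(s,m,\xi)=L(6s-2,\xi^6)\sum_{n\in\NN}\frac{\xi(n)g(m,n)}{\N n^{s+1/2}}.
$$

\begin{thm}[Kubota; Kazhdan and Patterson]\label{Tkub}
The function $D(s,m,\xi)$ is entire. In each vertical strip it is bounded by a
fixed power of $\N m\,(2+|s|)$. If $\xi=\overline\alpha\nu$, there is a power
$f'$ of $f$ such that
$$
D(s,m,\xi)=\overline{\alpha(m)}\,\N m^{1/2-s}
\sum_{\nu'\bmod f'}\kappa_{\nu'}(s,m)\,D(1-s,m,\alpha\nu').
$$
The coefficients $\kappa_{\nu'}(s,m)$ depend on $m$ only through its class
modulo $f'$. In $\Re s<1/2$ they are holomorphic and of polynomial growth in
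vertical strips.
\end{thm}

The usual pole at $s=2/3$ is absent here, because $\xi^6$ has non-trivial
infinity type. The $\kappa_{\nu'}$ are the products of the local coefficients
at infinity and at the primes dividing $f$. We do not need their values.

\section{Proofs.}

\subsection{The reciprocity formula. Proof of Proposition \ref{Prec}.}

For $F$ periodic modulo $f$, an integer $a$, and a bounded function $\Psi$ on
$\NN$, put
$$
Z(t,w;F,a,\Psi)=\sum_{n\in\NN}\frac{\Psi(n)}{\N n^{t+1/2}}
\sum_{k\ne0}\frac{F(k)\alpha(k)^a\,\overline{\chi_\ell}(k)^2g(k^4,n)}{\N k^w}.
$$
This converges absolutely for $\Re t>3/2$ and $\Re w>1$. We apply
\eqref{hecke} to the inner sum, with $c=f\ell n$. Since $f$ is a cube, the
Chinese remainder theorem shows that for $\Re w<0$ the inner sum equals
\begin{equation}\label{poisson}
X_a(w)\,\alpha(f\ell n)^a\,\N(f\ell n)^{1/2-w}\,\N n^{1/2}
\sum_{u\ne0}\frac{\widehat F(u(\ell n)^{-1})\,h_\ell(u,n)\,\alpha(u)^{-a}}{\N u^{1-w}},
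\end{equation}
where the inverse is taken modulo $f$. The same formula holds with any power
of $f$ in place of $f$. We use the coordinates
$$
t=s+z-\tfrac12,\qquad w=1-z .
$$
In them the involution becomes $t^*=1-t$, $w^*=w+4t-2$.

\medskip\noindent\emph{First Poisson summation.}
Let $F_0$ be the indicator function of $(k,f)=1$, so that
$\widehat F_0=\N f^{-1/2}c_f$. Let $\Psi_0=\overline{\alpha G}\eta$, and put
$Z_0(t,w)=Z(t,w;F_0,0,\Psi_0)$. By \eqref{poisson} and Lemma \ref{Lell},
\begin{equation}\label{step1}
P_0(s,z)=\overline{\tau_{-2}(\ell)}\,\N f^{1/2}\,\N(f\ell)^{w-1/2}\,
X_0(w)^{-1}Z_0(t,w).
\end{equation}
Consider the coefficient of $\N n^{-s}$ in $P_0$. It is a Dirichlet series in
$z$ whose coefficients are periodic modulo $f\ell n$, and their mean is zero
because $F_0(0)=0$. It is therefore entire, with a polynomial bound in $\N n$
and $z$. So $P_0$ is holomorphic and of polynomial growth when $z$ lies in any
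given vertical strip and $\sigma$ is large enough, and \eqref{step1} holds
there. Note that $X_0(w)^{-1}$ is holomorphic for $\Re w>0$.

\medskip\noindent\emph{Kubota's functional equation.}
By \eqref{gauss} we have $G(nd^6)=G(n)G(d^6)$. Hence, when $\Psi_0$ is expanded
in characters $\xi=\overline\alpha\nu$, all those that occur have the same
sixth power $\lambda$. Put $\Lambda(t)=L(6t-2,\lambda)$. This is entire, since
$\lambda$ has non-trivial infinity type.

The product $\Lambda(t)Z_0(t,w)$ is a linear combination of the series
$$
\sum_{(k,f)=1}\overline{\chi_\ell}(k)^2D(t,k^4,\xi)\,\N k^{-w}.
$$
By Theorem \ref{Tkub}, these are holomorphic and of polynomial growth when $t$
lies in any given vertical strip and $\Re w$ is large enough. We split $k$
into classes modulo $f'$ and apply the functional equation with $m=k^4$. For
$\Re t<-1/2$ and $\Re w$ large, this gives a finite sum
\begin{equation}\label{step2}
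\Lambda(t)Z_0(t,w)=\sum_i\kappa_i(t)\,L\big(6t^*-2,(\alpha\nu_i)^6\big)\,
Z(t^*,w^*;F_i,-4,\alpha\nu_i).
\end{equation}
Here $F_i$ is the indicator function of a class modulo $f'$, and $\kappa_i$ is
holomorphic and of polynomial growth in $\Re t<1/2$. None of $F_i$, $\nu_i$,
$\kappa_i$ depends on $\ell$.

\medskip\noindent\emph{Second Poisson summation.}
Since $a=-4\ne0$, the series on the right of \eqref{step2} are holomorphic and
of polynomial growth when $w^*$ lies in any given vertical strip and $\Re t^*$
is large enough. For $\Re w^*<0$ we apply \eqref{poisson}, with $f'$ in place
of $f$. The coefficient of $\alpha(u)^4\N u^{-z^*}\N n^{-s^*}$ is then, up to a
factor independent of $u$ and $n$,
$$
\alpha(n)^{-2}\Big[\nu_i(n)G(n)\widehat F_i(u(\ell n)^{-1})\Big]\,
\overline{\alpha(n)G(n)}\,h_\ell(u,n).
$$
The bracket is bounded, and periodic modulo $f'$ in both $n$ and $u$. We
expand it as $\sum_\nu\varphi_\nu(u)\nu(n)$, over ray class characters modulo
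$f'$. By Lemma \ref{Lell}, each $\nu$ yields the series with data
$(\varphi_\nu,4,\alpha^{-2}\nu)$, evaluated at $(s^*,z^*)$. With \eqref{step1}
and \eqref{step2} we obtain
\begin{equation}\label{step3}
\Lambda(t)P_0(s,z)=\sum_{j=1}^JC_j(s^*,z^*)P_j(s^*,z^*).
\end{equation}
Apart from bounded constants and powers of $\N f$, each $C_j(s^*,z^*)$ has the
form
$$
\N\ell^{\,z^*-z}\,X_0(w)^{-1}\,\kappa_i(t)\,
L\big(6t^*-2,(\alpha\nu_i)^6\big)\,X_{-4}(1-z^*).
$$
If $(s^*,z^*)\in\Omega_\eps$, then
$$
\Re t=\tfrac32-\Re(s^*+z^*)<\tfrac12,\qquad
\Re w=\Re(4s^*+3z^*)-3>0,\qquad\Re z^*>0 .
$$
So $C_j$ is holomorphic on $\Omega_\eps$. The stated bound follows from
Stirling's formula and the identity $z^*-z=4s^*+4z^*-4$.

\medskip\noindent\emph{The contours.}
We move the contour of the left-hand integral in four steps.
\begin{enumerate}
\item Increase $\sigma$, and then decrease $x$ until $\Re w$ is large.
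\item With $w$ fixed, decrease $\Re t$ until $\Re t^*$ is large.
\item With $t$ fixed, decrease $\Re w^*$ to $-1$.
\item With $z^*$ fixed, decrease $\Re s^*$ to $2$.
\end{enumerate}
The large abscissae are chosen in the reverse order. During the last three
steps $\Re w$ stays positive. We have shown that $\Lambda(t)P_0(s,z)$ is
holomorphic and of polynomial growth along this whole path, and $\Phi$ has
Gaussian decay. So the integral is unchanged. We end on $\Re s^*=\Re z^*=2$.
There we insert \eqref{step3} and change variables. The involution preserves
both the measure and $2s+z$, and the proposition follows. \qed

\subsection{The sum over cubes. Proof of Proposition \ref{Prow}.}

Every non-zero element of $\OO$ can be written in six ways as $uv^3$ with $u$
cube-free. Write $v=v_0v_1$, where $v_1\in\NN$ and all primes of $v_0$ divide
$f$. We expand the function $v_1\mapsto\varphi(uv_0^3v_1^3)$ in ray class
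characters $\nu$. The coefficients are bounded, so the sum over $v_0$
converges absolutely for $x>0$.

By Lemma \ref{Lb}, $E_p(uv^3,s)$ depends on $v$ only through $v_p(v)$, and the
same is true of $E^*_\ell$. So for each $\nu$ the sum over $v_1$ is an Euler
product. With $V=\nu(p)\alpha(p)^{3a}q^{-3z}$ and $Q=\xi\psi_u(p)q^{-s}$, its
factor at $p\ne\ell$ is
$$
\mathcal E_p=\sum_{i\ge0}V^iE_p(up^{3i},s)=\frac1{1-V}-Q+\mathcal R_p,\qquad
\mathcal R_p=\sum_{i\ge0}\sum_{j\ge5}\frac{V^i\,b(up^{3i},p^j)\,\xi(p)^j}{q^{js}}.
$$

We bound $\mathcal R_p$ on $\Omega_\eps$. By \eqref{bbound}, the term of index
$(i,j)$ has modulus at most $q^{v_p(u)-j/2}$ at $(\sigma,x)=(\frac12,1)$, and
at most $q^{-j/4}$ at $(\sigma,x)=(1,0)$. The logarithm of this modulus is an
affine function of $(\sigma,x)$ which does not increase in either variable. On
$\Omega_\eps$ the term is therefore at most
$$
q^{-3i\eps}\max\big(q^{v_p(u)-j/2},\,q^{-j/4}\big).
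$$
As $v_p(u)\le2$, we get $\mathcal R_p\ll_\eps q^{-5/4}$ for $p\nmid u$, and
$\mathcal R_p\ll_\eps q^{-1/2}$ for $p\mid u$. We also have
$\sigma+3x\ge1+3\eps$ on $\Omega_\eps$. Hence
\begin{equation}\label{local}
\mathcal E_p\,\frac{1-V}{1-Q}=1+\frac{QV+(1-V)\mathcal R_p}{1-Q}
=\begin{cases}1+O_\eps(q^{-1-3\eps})&\text{if }p\nmid u,\\
1+O_\eps(q^{-1/2})&\text{if }p\mid u.\end{cases}
\end{equation}

At $\ell$ we use that $|c_{\ell^2}(m)|\le\N\ell^2$, and that $c_{\ell^2}(m)=0$
for $\ell\nmid m$. The Euler factor there is
\begin{equation}\label{localell}
\mathcal E^*_\ell=\sum_{i\ge0}V^iE^*_\ell(u\ell^{3i},s)
=\begin{cases}\overline{\psi_u}(\ell)+O_\eps(\N\ell^{1-\sigma-3x})&\text{if }\ell\nmid u,\\
O_\eps(\N\ell^{1-\sigma})&\text{if }\ell\mid u.\end{cases}
\end{equation}
The same bounds show that all our sums converge absolutely for $\sigma>1$ and
$x>1$.

The Euler product is thus $L(3z,\nu\alpha^{3a})/L(s,\xi\psi_u)$, times a
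function which is holomorphic and $O(\N u^{\eps'}\N\ell^{1/2})$ on
$\Omega_\eps$. The numerator has bounded conductor, and it is entire when
$a=4$. This proves the first part of the proposition.

For $P_0$, the value $c_f(uv_0^3v_1^3)$ does not depend on $v_1$, so only the
trivial character $\nu$ occurs. We define $H_u(s)$ to be the residue of $B_u$
at $z=1/3$, computed with $\mathcal E_\ell$ in place of $\mathcal E^*_\ell$.
We put $r_{u,\ell}=\mathcal E^*_\ell/\mathcal E_\ell$, evaluated at $z=1/3$.
For $\sigma\ge5/6+\eps/2$ the point $(s,1/3)$ lies in $\Omega_\eps$. There
$\mathcal E_\ell$ is $1+O(\N\ell^{-5/6})$ if $\ell\nmid u$, and
$1+O(\N\ell^{-1/2})$ if $\ell\mid u$. The estimates for $r_{u,\ell}$ now follow
from \eqref{localell}.

Since $-1$ is a cube, $H_{-1}=H_1$. The function $H_1$ is the product of
\eqref{local} over all $p\in\NN$, times a positive constant, times
$$
\sum_{v_0}\frac{c_f(v_0^3)}{\N v_0}
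=6\prod_{\mathfrak p^{3j}\|f}\ \sum_{i\ge j}
\N\mathfrak p^{3j-i}\Big(1-\frac1{\N\mathfrak p}\Big)=6\,\N f^{2/3}.
$$
The implied constant in \eqref{local} depends only on $\eps$. So no factor
vanishes once $f$ is divisible by enough small primes, and then $H_1$ has no
zeros. \qed

\subsection{The remaining terms. Proof of Proposition \ref{Pest}.}

We may suppose that $U$ is large. Put $Y=U^\eps$, and fix a smooth function
$W\ge0$, not identically zero, supported in $[1,2]$. We multiply the formula
of Proposition \ref{Prec} by $W(\N\ell/Y)$, sum over the primes $\ell$, and
expand each series by Proposition \ref{Prow}. Let $\eps'>0$ be small in terms
of $\eps$. In exponents, the symbols $O(\eps)$ and $O(\eps')$ have absolute
constants.

\medskip\noindent\emph{Large $u$.}
If we move $z$ to a large abscissa $x$, the term $u$ on either side is
$$
\ll_xU^5\,\N u\,(UY^4/\N u)^x .
$$
So the terms with $\N u>UY^5$ contribute $O(1)$ in total. From now on
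$\N u\le UY^5$.

\medskip\noindent\emph{The density estimate.}
Consider one of the series $P_0,\dots,P_J$, with character $\xi$. Let
$T=U^{\delta}$. Let $\beta_u$ be the maximum of $1/2$ and the real parts of
the zeros of $L(s,\xi\psi_u)$ with $|\Im s|\le2T$. We split $\N u$ into dyadic
ranges and $\beta_u$ into intervals of length $\eps'$. If $\delta>0$ is small
enough in terms of $\eps'$ and the exponent $A$, then \eqref{DH} gives
\begin{equation}\label{count}
\sum_{\N u\le UY^5}\N u^{2\beta_u-2-\Delta}\ll U^{O(\eps')}.
\end{equation}
The Borel--Carath\'eodory and three circles theorems, applied as in
\cite[Theorem 14.2]{Ti}, give
\begin{equation}\label{inverse}
1/L(s,\xi\psi_u)\ll U^{\eps'}\qquad(\sigma\ge\beta_u+\eps',\ |\Im s|\le T).
\end{equation}
For a principal character one first multiplies $L$ by $(s-1)/(s+1)$.

\medskip\noindent\emph{Moving the contours.}
For each $u$ choose $x_u$ with
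$$
2-2\beta_u+\eps\le x_u\le2-2\beta_u+3\eps,\qquad|x_u-\tfrac13|\ge\eps .
$$
Keeping $\sigma=2$, we move $z$ to the line $x=x_u$. We cross a pole only if
$P=P_0$ and $x_u<1/3$. We then move the part $|\Im s|\le T$ of the $s$-contour
to $\sigma=\beta_u+\eps'$. All of this takes place in $\Omega_\eps$. By the
Gaussian decay, the tails and the horizontal segments are negligible.

By \eqref{inverse} and Propositions \ref{Prec} and \ref{Prow}, the shifted
integral, summed over $\ell$, is $\ll U^{2+O(\eps)}\N u^{2\beta_u-2}$. By
\eqref{count}, the sum of all these integrals, on both sides of the
reciprocity formula, is
\begin{equation}\label{bulk}
\ll U^{2+\Delta+O(\eps)}=U^{1/3+2\theta+O(\eps)}.
\end{equation}

\medskip\noindent\emph{The residues.}
The sum of the residues on the left side must therefore satisfy \eqref{bulk}
as well. After division by $U^{1/3}$, this reads
\begin{equation}\label{res}
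\sum_{u:\ x_u<1/3}\frac{\N u^{-1/3}}{2\pi i}\int_{(2)}U^{2s}\,
\frac{\Phi(s,\frac13)\Lambda(s-\frac16)H_u(s)A_u(s)}{L(s,\eta\psi_u)}\,ds
\ll U^{2\theta+O(\eps)},
\end{equation}
where $A_u(s)=\sum_\ell W(\N\ell/Y)r_{u,\ell}(s)$. Every $u$ in this sum has
$\beta_u>5/6+\eps/2$. The values $u=\pm1$ do occur, by the hypothesis on
$L(s,\eta)$.

At most $O(1/\eps)$ of the primes $\ell$ divide $u$. So for
$\sigma\ge5/6+\eps/2$,
$$
A_u(s)=\sum_\ell W(\N\ell/Y)\overline{\psi_u}(\ell)+O(Y^{1/6}).
$$
For $u=\pm1$ the sum on the right is a number $A_0\asymp Y/\log Y$. Any other
cube-free $u$ is not a cube in $K$. Then $\psi_u$ is a non-principal character
of finite order, with conductor at most $U^{O(1)}$. By \eqref{QRH} and the
explicit formula, the sum is $\ll Y^{7/8}U^{\eps'}$.

Hence the left side of \eqref{res} is $2A_0M(U)$, plus a sum of the same form
in which every $A_u$ is replaced by a holomorphic function of size
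$O(Y^{7/8}U^{\eps'})$. In that sum we move the part $|\Im s|\le T$ of each
contour to $\sigma=\beta_u+\eps'$. By \eqref{inverse}, we obtain the bound
$$
Y^{7/8}U^{O(\eps')}\sum_uU^{2\beta_u}\N u^{-1/3}.
$$
Since $2\theta=5/3+\Delta$, we have
$$
U^{2\beta_u}\N u^{-1/3}
=\N u^{2\beta_u-2-\Delta}\cdot U^{2\beta_u}\N u^{2\theta-2\beta_u}.
$$
If $\beta_u\ge\theta$, the second factor is at most $U^{2\Theta}$, because
$\eta\psi_u$ has finite order. If $\beta_u<\theta$, it is at most
$U^{2\theta+O(\eps)}$, because $\N u\le UY^5$. Using \eqref{count} once more,
we arrive at
$$
A_0M(U)\ll U^{2\theta+O(\eps)}+Y^{7/8}U^{2\Theta+O(\eps')}.
$$
We divide by $A_0$, recall that $Y=U^\eps$, and take $\eps'$ small enough.
This proves the proposition. \qed

\end{document}
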